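\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[round]{natbib}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\1{\mathbf{1}}
\newcommand\pen{\mathrm{pen}}
\newcommand\cS{\mathcal{S}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Minimal penalty for Bayesian Blocks\\
and maximum likelihood irregular histograms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the histogram that maximizes a penalized likelihood over all partitions of the ordered sample into consecutive blocks. With a penalty $\beta$ per block, this is the Bayesian Blocks estimator. We prove that it satisfies an oracle inequality for every density on the real line and every sample size. No lower bound on the size of the blocks is imposed, and both the loss and the bias are measured in Hellinger distance. The inequality contains a remainder $e^{-(2+o(1))\beta}$, which we show to be a lower bound on the risk at every density. The procedure therefore has a phase transition at $\beta=\frac12\log n$. Above this value it achieves the usual tradeoff between bias and complexity, and below it a power of $n$ is lost. A concave penalty with the same critical constant gives the optimal complexity term $D\log(en/D)/n$ for $D$ bins. The results explain the coefficient $0.478$ that was found by simulation and is used in practice.
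\end{abstract}

\section{Introduction}

Choosing the bins of a histogram is one of the oldest model selection problems. When the bins may have unequal widths, a natural approach is to maximize a penalized likelihood over partitions into intervals. Dynamic programming solves such optimization problems exactly \citep{Kanazawa,Jackson}. A widely used method of this kind is the Bayesian Blocks algorithm of \cite{Scargle}. Despite its name, its standard version for event data is a penalized maximum likelihood method. It allows a breakpoint halfway between any two consecutive observations, and maximizes
$$\sum_{B}\Big(N(B)\log\frac{N(B)}{|B|}-\beta\Big),$$
where $N(B)$ is the number of observations in the block $B$ and $|B|$ is its length. The method is a standard tool in astronomy \citep{Astropy} and is also used in high energy physics \citep{Pollack}. The closely related histograms of \cite{RMG} use a penalty that is not linear in the number of blocks.

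The penalty $\beta$ is calibrated by simulation. To our knowledge, neither a risk bound nor the smallest admissible value of $\beta$ is known for this estimator. The general theory of penalized likelihood \citep{BBM,Castellan,Massart} does not answer these questions, for three reasons. First, it concerns deterministic families of partitions, and its sharper results need a density bounded from below and bins that are not too small. The same holds for count data, where \cite{CL} assume rates bounded from above and below and segments of length at least of order $\log^2n$. Second, it measures the bias by the Kullback--Leibler divergence. This may be much larger than the squared Hellinger distance, and it is infinite for every histogram when the density has unbounded support. Third, for irregular partitions it gives penalties that are sufficient, without identifying the minimal one. For a Bayesian variant, \cite{SCH} recently proved consistency for densities in $L^r([0,1])$, $r>1$, together with rates over H\"older classes, again on a deterministic grid.

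Bounds with a Hellinger bias and no assumption on the density are known for other estimators. These rely on robust tests or $\rho$-estimation \citep{BB09,BB16,BB18}, or on minimum distance criteria, for which \cite{ComptonLi} have obtained fast algorithms. One motivation for such constructions is that maximum likelihood can break down under a very small Hellinger misspecification \citep{Birge06}.

We show that no such breakdown occurs for irregular histograms, and we determine the penalty that is needed. Let $\cS_D$ be the set of step densities with $D$ pieces and $h$ the Hellinger distance. For every $\gamma<2$, the Bayesian Blocks estimator satisfies
$$\E h^2(f,\hat f)\le C_\gamma\Big[\inf_{D\ge1}\Big\{h^2(f,\cS_D)+\frac{D\beta}n\Big\}+e^{-\gamma\beta}\Big]$$
for all $f$, $n$ and $\beta$. Conversely, for every $\gamma>2$ and every $f$, the risk is asymptotically at least of order $e^{-\gamma\beta}$. Thus $\frac12\log n$ per block is a minimal penalty in the sense of \cite{BM07}.

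The usual proof of an oracle inequality bounds the stochastic error by a multiple of the number of selected bins times $\log n$. This loses a logarithmic factor here, because the likelihood isolates every tight cluster of observations, however small its mass. Instead we split the sample into a regular part and a small contaminating part, in the manner of the Calder\'on--Zygmund decomposition. Breakpoints close to the contamination cost only a constant each on average. The others are controlled by merging neighbouring blocks, and the constant $\frac12$ comes from counting chains of adjacent intervals. The count uses dyadic approximations of intervals, a device borrowed from the theory of scan statistics \citep{ADH,RW}.

Section~\ref{sec:sup} describes the estimator and states the oracle inequalities. The lower bound and the phase transition are the subject of Section~\ref{sec:min}. Section~\ref{sec:disc} deals with calibration and with the limits of our results. All proofs are in Section~\ref{sec:proofs}.

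\section{Histogram framework and upper bounds on the risk}\label{sec:sup}

Let $X_1,\dots,X_n$, $n\ge2$, be independent with common density $f$ on $\R$, and let $X_{(1)}<\dots<X_{(n)}$ be the order statistics. We write $N(J)$ for the number of observations in $J$, $\|\cdot\|$ for the norm of $L^2(\R)$, and $h^2(f,g)=\frac12\|\sqrt f-\sqrt g\|^2$. Set
$$e_0=X_{(1)},\qquad e_i=\frac{X_{(i)}+X_{(i+1)}}2\quad(1\le i<n),\qquad e_n=X_{(n)}.$$
The intervals $V_i=[e_{i-1},e_i]$ are the \emph{cells}, and a \emph{block} is a union of consecutive cells. A \emph{partition} $m$ divides $[e_0,e_n]$ into $|m|$ blocks, whose endpoints are its \emph{breakpoints}. The corresponding histogram and log-likelihood are
$$\hat f_m=\sum_{B\in m}\frac{N(B)}{n|B|}\1_B,\qquad L(m)=\sum_{B\in m}N(B)\log\frac{N(B)}{n|B|}.$$
Given a penalty function, we select
\begin{equation}\label{def}
\hat m\in\arg\max_m\{L(m)-\pen(|m|)\},\qquad \hat f=\hat f_{\hat m},
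\end{equation}
where the maximum is over all $2^{n-1}$ partitions and ties are broken in any measurable way. Dynamic programming computes $\hat f$ in $O(n^2)$ operations for a linear penalty, and in $O(n^3)$ operations in general.

We denote by $\cS_D$ the set of densities that are constant on each of $D$ consecutive bounded intervals and vanish elsewhere. The intervals are arbitrary and some of the values may be zero. We put $h^2(f,\cS_D)=\inf_{g\in\cS_D}h^2(f,g)$.

\begin{thm}\label{thm:lin}
For every $\gamma\in(0,2)$ there is a constant $C_\gamma$ with the following property. For all $n\ge2$, all $\beta>0$ and every density $f$, the estimator \eqref{def} with $\pen(D)=\beta D$ satisfies
$$\E h^2(f,\hat f)\le C_\gamma\Big[\inf_{D\ge1}\Big\{h^2(f,\cS_D)+\frac{D\beta}{n}\Big\}+e^{-\gamma\beta}\Big].$$
\end{thm}

If $\beta=a\log n$ with $a>\frac12$, the choice $\gamma=1/a$ makes the last term equal to $1/n$, and we get
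\begin{equation}\label{oi}
\E h^2(f,\hat f)\le C_a\inf_{D\ge1}\Big\{h^2(f,\cS_D)+\frac{D\log n}{n}\Big\}.
\end{equation}
A concave penalty improves the logarithm.

\begin{thm}\label{thm:conc}
For every $a>\frac12$ there is a constant $b_0(a)$ with the following property. Let $b\ge b_0(a)$ and $\pen(D)=aD\log(n/D)+bD$. Then, for all $n\ge2$ and every density $f$,
$$\E h^2(f,\hat f)\le C_{a,b}\inf_{1\le D\le n}\Big\{h^2(f,\cS_D)+\frac Dn\log\frac{en}D\Big\}.$$
\end{thm}

The factor $\log(en/D)$ cannot be avoided by any estimator, even for $f\in\cS_D$ \citep[Proposition~2]{BM98}. The density in these theorems may be unbounded, vanish on intervals or have heavy tails. The estimator is also robust. Replacing $f$ by $(1-\epsilon)f+\epsilon q$, with $q$ an arbitrary density, at most doubles the bounds and adds a term of order $\epsilon$.

Both theorems follow from a single statement that holds simultaneously for many partitions. We say that $m$ is \emph{$\beta$-stable} if, for every $r\ge1$, merging any $r+1$ consecutive blocks of $m$ lowers $L$ by at least $r\beta$.

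\begin{prop}\label{prop}
Let $\gamma\in(1,2)$. There are an integer $\Lambda_0\ge2$ and a constant $C$, depending only on $\gamma$, such that the following holds for all $n,f,D$ and all $g\in\cS_D$. On an extension of the probability space there are nonnegative variables $Z$ and $\xi_\Lambda$, indexed by the integers $\Lambda\in[\Lambda_0,\log(n/8)]$, with
$$\E Z\le C\big(nh^2(f,g)+D\big),\qquad \E\xi_\Lambda\le C.$$
Almost surely, for every such $\Lambda$, every $(\Lambda/\gamma)$-stable partition $m$ has a refinement $m^*$ with $|m^*|\le|m|+4D$ and
\begin{equation}\label{main}
|m|+nh^2(f,\hat f_{m^*})\le Z+\xi_\Lambda+C(D+ne^{-\Lambda})\Lambda.
\end{equation}
\end{prop}

The probabilistic input is an exponential inequality for spacings. It involves the Poisson deviance
\begin{equation}\label{dev}
d(x,y)=x\log\frac xy-x+y=\sup_{\theta\in\R}\{\theta x-(e^\theta-1)y\},\qquad x\ge0,\ y>0.
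\end{equation}
This function is homogeneous and subadditive in $(x,y)$, and $d(x,y)\ge(\sqrt x-\sqrt y)^2$.

\begin{lemma}\label{lem:exp}
Let $\bar n\ge2$ and let $(s_i)_{i\in\Z/\bar n\Z}$ be independent standard exponential variables. For an arc $I=(i,j]=\{i+1,\dots,j\}$ of $\Z/\bar n\Z$, with $|I|$ elements, put
$$S(I)=\sum_{u\in I}\frac{s_{u-1}+s_u}2,\qquad \Delta(I)=d(|I|,S(I)),\qquad \Delta(\emptyset)=0.$$
Then, for disjoint arcs $I_1,\dots,I_q$ and $0<\tau<1$,
$$\E\exp\Big(\tau\sum_{k=1}^q\Delta(I_k)\Big)\le c_\tau^q,\qquad c_\tau=\frac{1+\tau}{1-\tau}.$$
\end{lemma}

\section{Minimal penalty}\label{sec:min}

We now show that the remainder in Theorem~\ref{thm:lin} has the right exponent, whatever the density.

\begin{thm}\label{thm:low}
Let $\beta_n>0$ satisfy $\beta_n/n\to0$. Assume that the penalty used for sample size $n$ satisfies $\pen(D+1)-\pen(D)\le\beta_n$ for $1\le D<n$. For every $\gamma>2$ there is $c>0$, depending only on $\gamma$, such that for every density $f$
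$$\liminf_{n\to\infty}\,e^{\gamma\beta_n}\,\E h^2(f,\hat f)\ge c.$$
\end{thm}

The mechanism is simple. A proportion of about $e^{-2\beta}$ of the spacings are more than $2\beta$ times as long as expected. Isolating such a spacing costs two breakpoints and is profitable, so the histogram has a spurious trough there. Combining Theorems~\ref{thm:lin} and~\ref{thm:low}, and recalling that step densities are dense for $h$, we obtain the following.

\begin{cor}\label{cor}
Let $\pen(D)=\beta_nD$, with $\beta_n>0$ and $\beta_n/n\to0$.
\begin{itemize}
\item For any density $f$, $\E h^2(f,\hat f)\to0$ if and only if $\beta_n\to\infty$.
\item If $\beta_n=a\log n+O(1)$ and $f$ is a step density, then
$$\E h^2(f,\hat f)=\begin{cases}n^{-2a+o(1)}&\text{if }0<a\le\frac12,\\ O(n^{-1}\log n)&\text{if }a>\frac12.\end{cases}$$
\end{itemize}
\end{cor}

Hence \eqref{oi} holds for $a>\frac12$, and for $a<\frac12$ it fails by a factor $n^{1-2a+o(1)}$ at every step density. The penalty $aD\log(n/D)+bD$ has increments at most $a\log n+|b|$. So the conclusion of Theorem~\ref{thm:conc} also fails for $a<\frac12$, whatever $b$.

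\section{Discussion}\label{sec:disc}

\cite{Scargle} fitted $\beta$ to simulations of pure noise. As implemented in Astropy, their rule is $\beta=4-\log(73.53\,p_0\,n^{-0.478})$, where $p_0$ is a nominal false alarm probability. This equals $0.478\log n$ plus a constant, and the fitted coefficient is very close to the critical value. It lies slightly on the wrong side, since Corollary~\ref{cor} gives the rate $n^{-0.956+o(1)}$ at step densities. The factor $n^{0.044}$ is below $2$ for $n\le10^6$, so this is unlikely to matter in practice. A penalty that does not grow with $n$, in contrast, is inconsistent at every density. Schwarz's criterion with two parameters per block corresponds to $a=1$, which is twice the minimal penalty.

Some questions remain. Our constants are not explicit, and they deteriorate as $a$ approaches $\frac12$. We do not decide whether \eqref{oi} holds at $a=\frac12$. Finally, Theorem~\ref{thm:conc} needs a sufficiently large $b$. It therefore supports the shape of the penalties of \cite{RMG}, but does not validate their particular numerical constants.

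\section{Proofs}\label{sec:proofs}

We use two elementary facts. If $m'$ refines $m$, then
\begin{equation}\label{split}
L(m')-L(m)=\sum_{B\in m'}d\Big(N(B),\,n\!\int_B\hat f_m\Big)\ge2nh^2(\hat f_{m'},\hat f_m).
\end{equation}
If consecutive blocks $B_0,\dots,B_r$ are merged into $B$, and $\mu$ is a positive multiple of Lebesgue measure on $B$, then $L$ decreases by
\begin{equation}\label{merge}
\sum_{k=0}^rd(N(B_k),\mu(B_k))-d(N(B),\mu(B))\le\sum_{k=0}^rd(N(B_k),\mu(B_k)).
\end{equation}
The value of $C$ may change from line to line. It never depends on $n,f,g,D,\beta$ or $\Lambda$.

\subsection{Proof of Theorems~\ref{thm:lin} and~\ref{thm:conc}}

Fix $D$ and $g\in\cS_D$.

For Theorem~\ref{thm:lin}, apply Proposition~\ref{prop} with some $\gamma'\in(\max(\gamma,1),2)$, and set $\Lambda=\lfloor\min(\gamma'\beta,\log(n/8))\rfloor$. If $\Lambda<\Lambda_0$, then $\beta$ or $n$ is bounded. In that case $e^{-\gamma\beta}+\beta/n$ is bounded from below, and the result holds because $h^2\le1$.

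Otherwise $\beta\ge1$. By \eqref{def}, $\hat m$ is $\beta$-stable, hence $(\Lambda/\gamma')$-stable. Let $m^*$ be its refinement. By \eqref{def} and \eqref{split}, $2nh^2(\hat f_{m^*},\hat f)\le4D\beta$. Moreover $\Lambda\le2\beta$ and
$$n\Lambda e^{-\Lambda}\le2e\beta\,(8+ne^{-\gamma'\beta})\le C(\beta+ne^{-\gamma\beta}).$$
Taking expectations in \eqref{main} and using the triangle inequality proves Theorem~\ref{thm:lin}.

For Theorem~\ref{thm:conc}, fix $\gamma\in(1,2)$ with $a\gamma>1$, and set $\Lambda_D=\lfloor\log(n/(8D))\rfloor$. We may assume that $\Lambda_D\ge\Lambda_0$, since otherwise $D/n$ is bounded from below. Take $b\ge a+\Lambda_0$. The function $\pen$ is then concave and increasing on $[0,n]$, with $\pen(0)=0$. Put $\hat D=|\hat m|$. By concavity, $\hat m$ is $\hat\beta$-stable with
$$\hat\beta=\pen'(\hat D)=a\log(n/\hat D)+b-a\ge\Lambda_0.$$
So \eqref{main} applies with the random index $\Lambda=\min(\lfloor\gamma\hat\beta\rfloor,\Lambda_D)$. If $\Lambda=\Lambda_D$, then $n\Lambda e^{-\Lambda}\le8eD\Lambda_D$. Otherwise, because $\gamma>1/a$,
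$$n\Lambda e^{-\Lambda}\le en\gamma\hat\beta e^{-\gamma\hat\beta}\le C'ne^{-\hat\beta/a}=C'e^{1-b/a}\hat D,$$
where $C'$ depends only on $a$. For $b$ larger than some $b_0(a)$, the corresponding term in \eqref{main} is absorbed by $|\hat m|$ on the left. In both cases
$$nh^2(f,\hat f_{m^*})\le Z+\sum_{\Lambda=\Lambda_0}^{\Lambda_D}\xi_\Lambda+CD\Lambda_D,$$
and the right-hand side has expectation at most $C(nh^2(f,g)+D\Lambda_D)$. Finally \eqref{def}, \eqref{split} and concavity give
$$2nh^2(\hat f_{m^*},\hat f)\le\pen(|m^*|)-\pen(\hat D)\le\pen(4D).$$
The triangle inequality concludes the proof.\hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{prop}}

We need two more lemmas, which are proved in Section~\ref{sec:lemmas}. The first one uses the setting of Lemma~\ref{lem:exp}. Given an integer $\Lambda$, put $\ell=e^\Lambda$. An arc $I$ is \emph{regular} if $|I|\le\ell$ and $\Delta(I')\le5\Lambda$ for every arc $I'\subset I$. A \emph{chain of length $q\ge1$} is a sequence of disjoint nonempty regular arcs $(i_0,i_1],(i_1,i_2],\dots,(i_{q-1},i_q]$.

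\begin{lemma}\label{lem:unif}
Let $0<\eta<1$. There is $\Lambda_0(\eta)$ such that, if $\Lambda\ge\Lambda_0(\eta)$ and $\ell\le\bar n/2$, there is a variable $U_\Lambda\ge0$ with $\E(U_\Lambda-8\bar n/\ell)_+\le4$, and the following hold.
\begin{itemize}
\item[(a)] Any $q$ disjoint arcs satisfy $\sum_k\Delta(I_k)\le8(q+\bar n/\ell)\Lambda+U_\Lambda$. If none of them is regular, then $q\le\bar n/\ell+U_\Lambda/\Lambda$.
\item[(b)] For any family of disjoint chains with lengths $q_1,\dots,q_t$, the sum of $\Delta$ over all their arcs is at most $(\frac12+2\eta)\Lambda\sum_i(q_i+1)+U_\Lambda$.
\item[(c)] The variable $\zeta_\Lambda=\max\{(\Delta(I)-\eta\Lambda)_+:\ I=(0,j]\text{ regular},\ j\ge0\}$ satisfies $\E\zeta_\Lambda\le e^{-\eta\Lambda/4}$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:pert}
For every $\eta>0$ there is $C_\eta$ such that, if $x\ge0$, $0<\nu\le2\mu$ and $0\le k\le2\mu$,
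$$d(x+k,\mu)\le(1+\eta)\,d(x,\nu)+C_\eta\Big(k+\frac{(\nu-\mu)^2}\mu\Big).$$
\end{lemma}

Fix $\eta\in(0,1)$ such that
\begin{equation}\label{eta}
(1+\eta)(\tfrac12+4\eta)<1/\gamma,
\end{equation}
and take an integer $\Lambda_0\ge\max(2,\Lambda_0(\eta))$. We may assume that $n\ge8e^{\Lambda_0}$. Let $T$ be the set of the $D+1$ endpoints of the pieces of $g$. Almost surely no $e_i$ lies in $T$. Put $\varepsilon=\|\sqrt f-\sqrt g\|^2$. The left-hand side of \eqref{main} is at most $2n$, so we can take $Z=2n$ if $\varepsilon>\frac14$. Assume from now on that $\varepsilon\le\frac14$.

\paragraph{Step 1: good and bad observations.}
Let $f_1=\min(f,2g)$ and $\alpha=\int f_1$. Since $f-2g\le2(\sqrt f-\sqrt g)^2$, we have $1-\alpha\le2\varepsilon\le\frac12$. Since $f_1\le2g$ and $|\sqrt{f_1}-\sqrt g|\le|\sqrt f-\sqrt g|$, we also have $\int(f_1-g)^2/g\le6\varepsilon$, with the convention $0/0=0$.

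Independently for each $i$, label $X_i$ \emph{good} with probability $f_1(X_i)/f(X_i)$, and \emph{bad} otherwise. Let $M(J)$ and $K(J)$ count the good and the bad observations in $J$, and write $\bar n=M(\R)$ and $K=K(\R)$. Let $\cG$ be generated by the labels and by the values of the bad observations. Given $\cG$, the good observations are independent with the law $P_1$ of density $f_1/\alpha$.

Let $\Gamma$ be a further variable which, given $\cG$, has the Gamma law with shape $\bar n$ and is independent of the sample (with $\Gamma=0$ if $\bar n=0$). Define the measures
$$\nu=\frac\Gamma\alpha f_1\,dx,\qquad \mu=\frac\Gamma\alpha g\,dx,\qquad \chi=\frac\Gamma\alpha\frac{(f_1-g)^2}g\,dx.$$
Then $\nu\le2\mu$. The variable $\Gamma/\alpha$ has mean $n$ and variance $n(2-\alpha)/\alpha\le3n$. Therefore
\begin{equation}\label{means}
\E K\le2n\varepsilon,\qquad\E\chi(\R)\le6n\varepsilon,\qquad\E\big(\sqrt{\Gamma/\alpha}-\sqrt n\big)^2\le3.
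\end{equation}
By Chebyshev's inequality, the event $\cE=\{\bar n\ge n/4,\ \Gamma\ge\bar n/2\}$ satisfies $\P(\cE^c)\le20/n$. We set $Z=2n$ on $\cE^c$, and the pathwise bounds below are stated on $\cE$. There, $\ell=e^\Lambda\le\bar n/2$ for all the values of $\Lambda$ under consideration.

\paragraph{Step 2: marked gaps.}
Index the good observations by $\Z/\bar n\Z$ in increasing cyclic order, giving the index $0$ to the one that was sampled first. \emph{Gap $i$} is the closed interval between the good observations $i$ and $i+1$. The gap from the largest good observation to the smallest is the union of the two outer closed half-lines.

Let $s_i$ be the $\nu$-measure of gap $i$, so that $\sum_is_i=\Gamma$. The distribution function of $P_1$ maps the good observations to independent uniform points of $\R/\Z$. By the classical representation of uniform spacings \citep{Pyke}, given $\cG$ the $s_i$ are independent standard exponential variables. The image of observation $0$ is uniform on $\R/\Z$ and independent of $(s_i)$. Lemma~\ref{lem:unif} thus applies conditionally on $\cG$.

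Let $\Omega$ be the closure of the union of $T$ and of all compact intervals $J$, possibly reduced to a point, such that $K(J)\ge\max(1,\nu(J))$. This set is determined by $\cG$ and $\Gamma$. It contains all bad observations and has at most $K+D+1$ connected components. Also $\nu(\Omega)\le2K$. This is the usual maximal inequality: $\nu$ has no atoms, and any finite family of intervals has a subfamily with the same union that covers no point more than twice.

A gap is \emph{marked} if it meets $\Omega$. The outer gap contains $\min T$, so it is marked. Given $\cG$ and $(s_i)$, the image of gap $z$ in $\R/\Z$ is a uniformly rotated interval of length $s_z/\Gamma$. The image of $\Omega$ is a fixed union of at most $K+D+1$ intervals, of total length at most $2K/\Gamma$. Hence
\begin{equation}\label{marked}
\P\big(\text{gap $z$ is marked}\mid\cG,(s_i)\big)\le(K+D+1)\,\frac{2+s_z}\Gamma.
\end{equation}

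Define $\zeta^+_{z,\Lambda}$ and $\zeta^-_{z,\Lambda}$ as in Lemma~\ref{lem:unif}(c), using the regular arcs of the form $(z+1,j]$ and $(j,z-1]$ respectively. Given $\cG$, they have the law of $\zeta_\Lambda$ and do not depend on $s_z$. Set
$$\omega_z=1+s_{z-1}+s_z+s_{z+1}+|\log s_{z-1}|+|\log s_{z+1}|+\sum_\Lambda\big(\zeta^+_{z,\Lambda}+\zeta^-_{z,\Lambda}\big),$$
and let $Z_1$ be the sum of $\omega_z$ over the marked gaps. We have $\E[(2+s_z)\omega_z\mid\cG]\le C$ when $\bar n\ge n/4$. Summing \eqref{marked} over the $\bar n$ gaps and using $\Gamma\ge\bar n/2$ gives
\begin{equation}\label{Z1}
\E Z_1\1_\cE\le C(n\varepsilon+D).
\end{equation}

Now fix $\Lambda$ and a $(\Lambda/\gamma)$-stable partition $m$, and write $U=U_\Lambda$. A breakpoint of $m$ is \emph{anchored} if it lies in a marked gap, and \emph{free} otherwise. An unmarked gap contains no bad observation and no point of $T$. So a free breakpoint is the midpoint of its gap, and $g$ is constant on this gap. A block is anchored if both its endpoints are.

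Let $F$ be the number of free breakpoints. A gap with $k$ bad observations contains $k+1$ of the points $e_i$, or $k+2$ for the outer gap. Therefore
\begin{equation}\label{size}
|m|\le F+K+Z_1.
\end{equation}

\paragraph{Step 3: fluctuations of the good counts.}
For a Borel set $A$, put $H(A)=(\sqrt{M(A)}-\sqrt{\nu(A)})^2$. This function is subadditive on disjoint sets, and $H\le M+\nu$. We prove two bounds.

First, any $q$ disjoint intervals $J_1,\dots,J_q$ satisfy
\begin{equation}\label{Hq}
\sum_{k=1}^qH(J_k)\le C\big((q+n/\ell)\Lambda+U\big).
\end{equation}
Indeed, suppose that the good observations in $J$ form a nonempty arc $I=(i,j]$. Then $|\nu(J)-S(I)|\le(s_i+s_j)/2$, so $H(J)\le2\Delta(I)+s_i+s_j$. If $J$ contains no good observation, then it lies in one gap and $H(J)=\nu(J)$. So the sum in \eqref{Hq} is at most $2\sum_k\Delta(I_k)+3\sum_{i\in\mathcal I}s_i$, where the $I_k$ are disjoint arcs and $|\mathcal I|\le2q$. Since $s_i\le2S(\{i\})\le4+4\Delta(\{i\})$, Lemma~\ref{lem:unif}(a) gives \eqref{Hq}. The bound applies to blocks, because the common endpoint of two adjacent blocks carries no mass.

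Second, anchored blocks do not pay the factor $\Lambda$. Let $Z_2=\sum_AH(A)$, where $A$ runs over the connected components of $\R\setminus\Omega$. There are at most $K+D+2$ of them. Given $\cG$ and $\Gamma$, the count $M(A)$ is binomial with parameters $\bar n$ and $P_1(A)$, and
$$H(A)\le2\big(\sqrt{M(A)}-\sqrt{\bar nP_1(A)}\big)^2+2P_1(A)\big(\sqrt\Gamma-\sqrt{\bar n}\big)^2.$$
Using $(\sqrt x-\sqrt y)^2\le(x-y)^2/y$, we obtain
\begin{equation}\label{Z2}
\E Z_2\le2(\E K+D+3).
\end{equation}
Let $W\supset\Omega$ be the union of the marked gaps, so that $(M+\nu)(W)\le2Z_1$. A bounded marked gap that meets a component $A$ contains an endpoint of $A$. Hence $A\setminus W$ is an interval, possibly empty. An anchored block has its endpoints in $W$, so it is the union of a subset of $W$ and of some of the intervals $A\setminus W$. Since $H(A\setminus W)\le3H(A)+3(M+\nu)(A\cap W)$, subadditivity gives
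\begin{equation}\label{Hanch}
\sum_{B\in m\text{ anchored}}H(B)\le3Z_2+8Z_1.
\end{equation}

\paragraph{Step 4: the number of free breakpoints.}
Call a block of $m$ \emph{exceptional} if it contains a point of $T$, or if its good observations form an arc that is not regular. By Lemma~\ref{lem:unif}(a), the number $Q$ of exceptional blocks satisfies
\begin{equation}\label{Q}
Q\le D+1+n/\ell+U/\Lambda.
\end{equation}
A free breakpoint is \emph{active} if neither of the two adjacent blocks is exceptional. If $F_0$ is the number of active breakpoints, then $F\le F_0+2Q$. A \emph{run} is a maximal sequence of blocks $B_0,\dots,B_r$, $r\ge1$, joined by $r$ active breakpoints. Let $\mathcal B$ be the set of blocks that belong to a run.

On a run, $g$ is constant. Its value is positive, because it is also the value on a gap of positive $\nu$-measure. We apply stability and \eqref{merge} to each run and add up:
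\begin{equation}\label{stab}
F_0\Lambda/\gamma\le\sum_{B\in\mathcal B}d\big(M(B)+K(B),\mu(B)\big).
\end{equation}

A block $B\in\mathcal B$ has a free endpoint, so it is not contained in $\Omega$. It follows that $K(B)\le\nu(B)\le2\mu(B)$. Let $w_B$ be equal to $\frac12$ on each gap that contains a free endpoint of $B$, and to $\1_B$ elsewhere. Put $\nu_B=\int w_B\,d\nu$. Free breakpoints are midpoints of gaps on which $g$ is constant, so $\int w_B\,d\mu=\mu(B)$. Thus $0<\nu_B\le2\mu(B)$, and the Cauchy--Schwarz inequality gives
$$\frac{(\nu_B-\mu(B))^2}{\mu(B)}\le\int w_B\,d\chi.$$
As $\sum_Bw_B\le1$ almost everywhere, Lemma~\ref{lem:pert} turns \eqref{stab} into
\begin{equation}\label{stab2}
F_0\Lambda/\gamma\le(1+\eta)\sum_{B\in\mathcal B}d(M(B),\nu_B)+C\big(K+\chi(\R)\big).
\end{equation}

Let $I_B$ be the arc of good observations in $B\in\mathcal B$. It is nonempty and regular. If both endpoints of $B$ are free, then $\nu_B=S(I_B)$ and $d(M(B),\nu_B)=\Delta(I_B)$. We distinguish three kinds of blocks.
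\begin{itemize}
\item The inner blocks $B_1,\dots,B_{r-1}$ of a run with $r\ge2$ give a chain of length $r-1$. By Lemma~\ref{lem:unif}(b), all inner blocks together contribute at most $(\frac12+2\eta)F_0\Lambda+U$.
\item An end block of a run whose outer endpoint is free is adjacent to an exceptional block. There are at most $2Q$ such blocks, and each contributes at most $5\Lambda$.
\item Consider an end block whose outer endpoint, say the left one, lies in a marked gap $z$. Then $I_B=(z,j]$ for some $j$, and $\nu_B=v+s_{z+1}/2+S((z+1,j])$ with $0\le v\le s_z$. By subadditivity,
\begin{align*}
d(M(B),\nu_B)&\le d(1,v+s_{z+1}/2)+\Delta((z+1,j])\\
&\le s_z+s_{z+1}+|\log s_{z+1}|+\eta\Lambda+\zeta^+_{z,\Lambda}\le\omega_z+\eta\Lambda.
\end{align*}
The case of a right endpoint is symmetric. Each marked gap serves at most once on each side, and there are at most $F_0$ runs. These blocks thus contribute at most $2Z_1+2\eta F_0\Lambda$.
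\end{itemize}
Altogether the sum in \eqref{stab2} is at most $(\frac12+4\eta)F_0\Lambda+10Q\Lambda+U+2Z_1$. By \eqref{eta}, the term in $F_0\Lambda$ can be moved to the left-hand side. Using \eqref{Q} and $F\le F_0+2Q$, we conclude that
\begin{equation}\label{F}
F\Lambda\le C\big((D+n/\ell)\Lambda+U+Z_1+K+\chi(\R)\big).
\end{equation}

\paragraph{Step 5: conclusion.}
Let $m^*$ be obtained from $m$ by making each cell that meets $T$ a block of its own. Then $|m^*|\le|m|+2(D+1)\le|m|+4D$. Let $\mathcal J$ consist of the blocks of $m^*$ and of the two half-lines $(-\infty,e_0)$ and $(e_n,\infty)$. All members of $\mathcal J$, except at most $2F+3(D+1)+2$, are anchored blocks of $m$. So \eqref{Hq} and \eqref{Hanch} give
\begin{equation}\label{HJ}
\sum_{J\in\mathcal J}H(J)\le C\big((F+D+n/\ell)\Lambda+U+Z_1+Z_2\big).
\end{equation}

For $J\in\mathcal J$, let $\Psi(J)=\int_J\big(\sqrt{\Gamma g/\alpha}-(n\hat f_{m^*})^{1/2}\big)^2$. If $J$ is not one of the isolated cells, then $\Psi(J)=(\sqrt{\mu(J)}-\sqrt{N(J)})^2$. For an isolated cell, $N(J)=1$ and
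$$\Psi(J)\le\mu(J)+1\le2\big(\sqrt{\mu(J)}-\sqrt{N(J)}\big)^2+3.$$
In all cases $(\sqrt{\mu(J)}-\sqrt{N(J)})^2\le3(\chi(J)+H(J)+K(J))$. By the triangle inequality,
$$nh^2(f,\hat f_{m^*})\le C\Big(n\varepsilon+\big(\sqrt{\Gamma/\alpha}-\sqrt n\big)^2+D+K+\chi(\R)+\sum_{J\in\mathcal J}H(J)\Big).$$
Together with \eqref{size}, \eqref{F} and \eqref{HJ}, this proves \eqref{main} on $\cE$, with
$$Z=C\Big(n\varepsilon+\big(\sqrt{\Gamma/\alpha}-\sqrt n\big)^2+K+\chi(\R)+Z_1+Z_2\Big),\qquad\xi_\Lambda=C\big(U_\Lambda-8\bar n/\ell\big)_+\1_\cE.$$
These variables do not depend on $m$, and $Z$ does not depend on $\Lambda$. Their expectations are bounded by \eqref{means}, \eqref{Z1}, \eqref{Z2} and Lemma~\ref{lem:unif}. The event $\cE^c$ adds at most $40$ to $\E Z$.\hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:low}}

Choose $\eta>0$ with $2(1+\eta)^4=\gamma$. Let $x_n>1$ solve $d(1,x_n)=x_n-1-\log x_n=\beta_n$. Then $x_n\le(1+\eta)\beta_n+C_\eta$.

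We first claim that, for each $i<n$, the histogram $\hat f$ gives mass at most $x_n/n$ to one of the cells $V_i,V_{i+1}$. Suppose that $e_i$ is a breakpoint of $\hat m$. Making $V_i$ a block adds at most one block, so \eqref{def} and \eqref{split} give $d(1,n\int_{V_i}\hat f)\le\beta_n$, and therefore $n\int_{V_i}\hat f\le x_n$. Suppose that $e_i$ is not a breakpoint. Making $V_i\cup V_{i+1}$ a block adds at most two blocks, so $d(2,n\int_{V_i\cup V_{i+1}}\hat f)\le2\beta_n$, and therefore $n\int_{V_i\cup V_{i+1}}\hat f\le2x_n$. This proves the claim.

Let $P$ be the law of $X_1$. Call an interval \emph{wide} if both its halves have $P$-measure at least $(1+\eta)x_n/n$. If $[X_{(i)},X_{(i+1)}]$ is wide, then by the claim one of its halves $J$ satisfies
$$n\int_J\Big(\sqrt f-\sqrt{\hat f}\Big)^2\ge\big(\sqrt{(1+\eta)x_n}-\sqrt{x_n}\big)^2\ge\big(\sqrt{1+\eta}-1\big)^2.$$
Let $p_n(t)$ be the probability that some of $X_2,\dots,X_n$ exceed $t$ and that the smallest of these, $t'$, makes $[t,t']$ wide. The expected number of wide spacings is $n\int fp_n$. Hence
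\begin{equation}\label{wide}
2\,\E h^2(f,\hat f)\ge\big(\sqrt{1+\eta}-1\big)^2\int f(t)\,p_n(t)\,dt.
\end{equation}

For $P$-almost every $t$, the distribution function is differentiable at $t$ with derivative $f(t)>0$. Fix such a $t$, and put $v_n=2(1+\eta)^2x_n$ and $\delta_n=v_n/(nf(t))$. Then $v_n\ge2$ and $\delta_n\to0$. For $n$ large, every interval $[t,t']$ with $t+\delta_n<t'\le t+2\delta_n$ is wide. Consequently, for $n$ large,
\begin{align*}
p_n(t)&\ge\big(1-P((t,t+\delta_n])\big)^{n-1}-\big(1-P((t,t+2\delta_n])\big)^{n-1}\\
&=e^{-(1+o(1))v_n}-e^{-(2+o(1))v_n}\ge\tfrac12e^{-(1+\eta)v_n}\ge c'e^{-\gamma\beta_n},
\end{align*}
where $c'>0$ depends only on $\gamma$. Fatou's lemma, applied in \eqref{wide}, completes the proof.\hfill$\blacksquare$

\subsection{Proof of Lemmas~\ref{lem:exp}, \ref{lem:unif} and~\ref{lem:pert}}\label{sec:lemmas}

\paragraph{Proof of Lemma~\ref{lem:exp}.}
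For positive numbers $(\rho_u)_{u\in\Z/\bar n\Z}$,
\begin{equation}\label{mart}
\E\prod_u\rho_u\,e^{-(\rho_u-1)(s_{u-1}+s_u)/2}=\prod_u\frac{2\sqrt{\rho_u\rho_{u+1}}}{\rho_u+\rho_{u+1}}\le1.
\end{equation}
Let $I$ be nonempty and $y>0$. The equation $d(|I|,S)=y$ has two roots $S_-<|I|<S_+$. If $\Delta(I)\ge y$, then $S(I)\le S_-$ or $S(I)\ge S_+$. Hence $|I|\log\rho-(\rho-1)S(I)\ge y$ for one of the two deterministic values $\rho=|I|/S_\pm$.

Apply \eqref{mart} with such a value on each $I_k$ for which $y_k>0$, and with $\rho_u=1$ elsewhere. Markov's inequality and a union bound over the signs give, for all real $y_1,\dots,y_q$,
$$\P\big(\Delta(I_k)\ge y_k\text{ for all }k\big)\le\prod_{k:\,y_k>0}2e^{-y_k}.$$
Integrating against $\prod_k\tau e^{\tau y_k}\,dy_k$ over $\R^q$ gives the bound $(1+\frac{2\tau}{1-\tau})^q=c_\tau^q$.\hfill$\blacksquare$

\paragraph{Proof of Lemma~\ref{lem:unif}.}
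We take $U_\Lambda=R+\Xi$, where $R$ and $\Xi$ are defined below. We use twice the fact that $\E e^{\tau Y}\le e^{A}$ implies $\E(Y-A/\tau)_+\le1/\tau$.

\emph{Part (a).} Let $R$ be the maximum of $\sum_I(\Delta(I)-4\Lambda)$ over all families, possibly empty, of disjoint nonempty arcs with at most $\ell$ elements. There are at most $\bar n\ell$ such arcs. By Lemma~\ref{lem:exp} with $\tau=\frac12$,
$$\E e^{R/2}\le(1+3\ell^{-2})^{\bar n\ell}\le e^{3\bar n/\ell},\qquad\text{so that}\quad\E(R-6\bar n/\ell)_+\le2.$$
Any $q$ disjoint arcs can be cut into at most $q+2\bar n/\ell$ arcs with at most $\ell$ elements. Subadditivity of $d$ then gives the first assertion. For the second, at most $\bar n/\ell$ of the arcs have more than $\ell$ elements. Each of the others contains an arc with $\Delta-4\Lambda>\Lambda$, so there are at most $R/\Lambda$ of them.

\emph{Cores.} Let $I=(i,j]$, where $i<j$ are integers and $k=j-i\le\ell$. The \emph{mesh} $\delta$ of $I$ is the largest power of $2$ not exceeding $\max(1,k/\Lambda^3)$. Note that $k<2\Lambda^3\delta$, and that $\delta$ takes at most $2\Lambda$ values. The \emph{core} of $I$ is
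$$I^\circ=\big(\delta\lceil i/\delta\rceil,\ \delta\lfloor j/\delta\rfloor\big]\subset I,$$
and it is nonempty. We claim that, for $\Lambda$ large and an absolute constant $C_0$,
\begin{equation}\label{core}
\Delta(I)\le\Delta(I^\circ)+C_0\qquad\text{whenever $I$ is regular.}
\end{equation}

If $\delta=1$, then $I^\circ=I$. Otherwise $k\ge2\Lambda^3$, and $I\setminus I^\circ$ consists of at most two arcs with at most $k/\Lambda^3$ elements each. By regularity, every arc $I'\subset I$ satisfies $\big|S(I')-|I'|\big|\le2\sqrt{5\Lambda|I'|}+5\Lambda$. Put $x=S(I)-k$ and $x^\circ=S(I^\circ)-|I^\circ|$. For $\Lambda$ large we get
$$\max(|x|,|x^\circ|)\le C\sqrt{k\Lambda}\le k/2,\qquad|x-x^\circ|\le C\big(\sqrt k/\Lambda+\Lambda\big)\le C\sqrt{k/\Lambda}.$$
Now $\Delta(I)=k\varphi(x/k)$, where $\varphi(u)=u-\log(1+u)$, and $|\varphi'(u)|\le2|u|$ for $|u|\le\frac12$. Hence $\Delta(I)\le k\varphi(x^\circ/k)+C_0$. Since $\varphi$ is convex and $\varphi(0)=0$, we have $k\varphi(x^\circ/k)\le|I^\circ|\varphi(x^\circ/|I^\circ|)=\Delta(I^\circ)$. This proves \eqref{core}.

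\emph{Part (b).} Consider integers $i_0<\dots<i_q$ with $0\le i_0<\bar n$, $i_q-i_0\le\bar n$ and $i_k-i_{k-1}\le\ell$ for all $k$. We call the sequence of cores of the arcs $(i_{k-1},i_k]$ a \emph{skeleton of length $q$}.

We count the skeletons with given meshes $\delta_1,\dots,\delta_q$. The left end of the first core takes at most $3\bar n/\delta_1$ values. Given its left end, the right end of a core takes at most $2\Lambda^3$ values. Given the right end of core $k$, the left end of core $k+1$ is a multiple of $\delta_{k+1}$ in an interval of length $\delta_k+\delta_{k+1}$. It thus takes at most $3\max(1,\delta_k/\delta_{k+1})$ values. With the convention $\delta_0=\delta_{q+1}=\ell$, the count is at most
$$(6\Lambda^3)^q\,\frac{\bar n}\ell\,\prod_{k=0}^q\max\Big(1,\frac{\delta_k}{\delta_{k+1}}\Big).$$
The sequence $(\log\delta_k)_{0\le k\le q+1}$ stays in $[0,\Lambda]$ and returns to its starting point. The sum of its downward steps is therefore half of its total variation, and so at most $(q+1)\Lambda/2$. Summing over the meshes, there are at most
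$$\frac{\bar n}\ell\,(12\Lambda^4)^q\,\ell^{(q+1)/2}$$
skeletons of length $q$.

Give a skeleton the weight $\sum_k\Delta(I_k^\circ)-(\frac12+\eta)(q+1)\Lambda$. Let $\Xi$ be the largest total weight of a family, possibly empty, of skeletons whose cores are all disjoint in $\Z/\bar n\Z$. Take $\tau=(1+\eta)/(1+2\eta)\in(\frac12,1)$, so that $\tau(\frac12+\eta)=\frac12+\frac\eta2$. Bound $e^{\tau\Xi}$ by a sum over all families and apply Lemma~\ref{lem:exp} to each of them. For $\Lambda\ge\Lambda_0(\eta)$ this gives
$$\E e^{\tau\Xi}\le\exp\Big(\frac{\bar n}\ell\sum_{q\ge1}(12c_\tau\Lambda^4)^q\,\ell^{-\eta(q+1)/2}\Big)\le e^{\bar n/\ell}.$$
Thus $\E(\Xi-2\bar n/\ell)_+\le2$. Disjoint chains have skeletons with disjoint cores. So (b) follows from \eqref{core} as soon as $\eta\Lambda\ge C_0$.

\emph{Part (c).} The nonempty arcs $(0,j]$ with $j\le\ell$ have at most $4\Lambda^4$ different cores. By \eqref{core}, the inequality $y_+\le e^{y/2}$ and Lemma~\ref{lem:exp},
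$$\E\zeta_\Lambda\le12\Lambda^4e^{(C_0-\eta\Lambda)/2}\le e^{-\eta\Lambda/4}$$
for $\Lambda\ge\Lambda_0(\eta)$.\hfill$\blacksquare$

\paragraph{Proof of Lemma~\ref{lem:pert}.}
Let $\tau=1/(1+\eta)$, $\phi(\theta)=(e^{\tau\theta}-1)/\tau$ and $\psi(\theta)=e^\theta-1-\phi(\theta)$. Then $\theta\le\phi(\theta)$, and $\psi(\theta)>0$ for $\theta\ne0$. Formula \eqref{dev}, used at $\tau\theta$, gives $\theta x\le(1+\eta)d(x,\nu)+\nu\phi(\theta)$. Put $u=(k+|\nu-\mu|)/\mu$, so that $u\le3$. We obtain
$$\theta(x+k)-(e^\theta-1)\mu\le(1+\eta)d(x,\nu)+\mu\big(u|\phi(\theta)|-\psi(\theta)\big).$$
There is $\theta_0(\eta)>0$ such that $\psi\ge3|\phi|$ on $[\theta_0,\infty)$, and there the last term is nonpositive. On $(-\infty,\theta_0]$ we have $\psi\ge c\,\phi^2$ for some $c(\eta)>0$, because $\psi/\phi^2$ is continuous and positive, with positive limits at $0$ and at $-\infty$. There the last term is at most $\mu u^2/(4c)$. Finally $\mu u^2\le4k+2(\nu-\mu)^2/\mu$. Taking the supremum over $\theta$ proves the lemma.\hfill$\blacksquare$

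\end{document}
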